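\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\cc}{\mathsf c}\newcommand{\dd}{\mathsf d}
\newcommand{\id}{\mathbf 1}\newcommand{\FS}{\mathrm{FS}}
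\newcommand{\tr}{\operatorname{tr}}\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Im}{\operatorname{Im}}

\title{$Z$-critical metrics and bubbling in the large volume limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large volume correspondence between $Z$-critical metrics and asymptotic $Z$-stability assumes that the graded object of the bundle is locally free. We show that it is false without this assumption, and identify the condition which replaces stability for rank two bundles on K\"ahler surfaces. Each singular point of the graded object contributes $\sqrt3/2$ to the threshold for existence, whereas stability predicts $\pm1$. The new condition is necessary for arbitrary singularities, with no bound or positivity assumed of the metrics, and it is sufficient when the singularities are reduced. In particular there are Gieseker unstable bundles with almost Hermite--Einstein metrics, and Bridgeland unstable bundles with deformed Hermitian Yang--Mills metrics, at every sufficiently large volume.
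\end{abstract}

\section{Introduction}

Canonical metrics on a holomorphic vector bundle are expected to exist exactly when the bundle is stable. For $Z$-critical metrics the principal evidence is the main theorem of McCarthy's thesis \cite[Thm.~1.3]{Mc}, obtained with Dervan and Sektnan.

\begin{theorem}[{\cite[Thm.~1.1]{DMS}}]\label{thm:DMS}
Let $E$ be a simple, slope semistable bundle over a compact K\"ahler manifold, with $\Gr(E)$ locally free. Then $E$ admits a uniformly bounded family of $Z_k$-critical metrics for all $k\gg0$ if and only if it is asymptotically $Z$-stable with respect to subbundles.
\end{theorem}

Local freeness provides a smooth Hermite--Einstein metric on $\Gr(E)$ from which to perturb. The same hypothesis appears in Leung's work on Gieseker stability \cite{Leung}, and Delloque's local correspondence \cite{Del} also starts from a smooth solution. It is suggested in \cite[\S2.2.1]{Mc} that the correspondence should survive when $\Gr(E)$ is singular. We show that it does not, and determine what happens in the first case where singularities occur.

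Let $(X,\omega)$ be a connected compact K\"ahler surface. Let $Z$ be a polynomial central charge with stability vector $(\rho_0,\rho_1,\rho_2)$ and unipotent class $1+U_2+U_4$. We fix closed real representatives $\tilde U_2,\tilde U_4$, with $\tilde U_2$ of type $(1,1)$. A strictly slope semistable rank two bundle $E$ is an extension
\begin{equation}\label{eq:ext}
0\to L\to E\to L'\otimes I_\Gamma\to0,
\end{equation}
where $L,L'$ are line bundles of equal slope and $\Gamma$ is a zero-dimensional subscheme, of length $N$ say. Thus $\Gr(E)$ is locally free precisely when $N=0$. Let $\varsigma\in\{0,\pm1\}$ be the sign of $\Im(\overline{Z_k(E)}\rho_0)$ for $k\gg0$, and put
\[
M=\varsigma\,\big(c_1(L')-c_1(L)\big)\cdot\big(\tfrac12c_1(E)+U_2\big).
\]
By Lemma \ref{lem:stab}, an indecomposable such $E$ is asymptotically $Z$-stable with respect to saturated subsheaves if and only if
\[
M>\varsigma N .
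\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $E$ be an indecomposable, strictly slope semistable bundle of rank two on $X$.
\begin{enumerate}
\item If $M\le\frac{\sqrt3}2N$, then for all $k\gg0$ there is no $Z_k$-critical metric on $E$.
\item If $M>\frac{\sqrt3}2N$ and $\Gamma$ is reduced, then for all $k\gg0$ there is a $Z_k$-critical metric on $E$. It is a subsolution, and it is unique up to scale.
\end{enumerate}
\end{theorem}

Slope stable bundles admit solutions for $k\gg0$ by Theorem \ref{thm:DMS}, and slope unstable ones of rank two admit none by Lemma \ref{lem:pos}. So the existence problem is settled for all indecomposable rank two bundles on surfaces, except that we do not prove (ii) for non-reduced $\Gamma$. For $N=0$ the theorem removes the boundedness hypothesis from Theorem \ref{thm:DMS} in this setting. For $N>0$ the curvature of the solutions is necessarily unbounded.

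If $\varsigma=1$ and $\Gamma$ is reduced, stability therefore implies existence with no local freeness assumption. However, $\sqrt3/2\ne\pm1$, and the equivalence fails.

\begin{corollary}\label{cor:ex}
Give $\PP^1\times\PP^1$ a K\"ahler form in $c_1(\cO(1,1))$. There is a simple, slope semistable rank two bundle $E$ with the following properties, where $Z$ is the deformed Hermitian Yang--Mills (dHYM) central charge.
\begin{enumerate}
\item $E(1,1)$ admits dHYM metrics for all $k\gg0$, but is asymptotically $Z$-unstable and Bridgeland unstable.
\item $E(-1,-1)$ is asymptotically $Z$-stable with respect to saturated subsheaves, but admits no dHYM metric for $k\gg0$.
\item $E$ admits almost Hermite--Einstein metrics for all $k\gg0$, but is Gieseker unstable.
\end{enumerate}
\end{corollary}

The closest earlier work away from Theorem \ref{thm:DMS} is that of Pingali \cite{Pin} and Keller--Scarpa \cite{KS}, who show that positive solutions in rank two force stability with respect to subbundles. Part (i) of the corollary disproves the ``only if'' direction of \cite[Conj.~1.4]{KS}. Our results also conflict with the extension to saturated subsheaves asserted in \cite[Prop.~3.1]{Pin} and, following it, in \cite[Thm.~1.1]{KS}. The proof in \cite{Pin} passes to a blow-up and treats a torsion sheaf as supported at points, when it is supported on the exceptional curves. Example \ref{ex:P2} exhibits the failure by an elementary computation. The results for subbundles are unaffected.

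In Section 2 we rewrite the equation as a coupled system for a K\"ahler metric and a Hermite--Einstein metric. In Section 3 we obtain the obstruction from a convexity property of the Donaldson functional. This is a variant of the convexity found for the K\"ahler--Yang--Mills equations in \cite{AGG}; see \cite{PY} for uniqueness in that problem. In Section 4 we construct solutions by gluing, in the tradition of Taubes \cite{Tau}. The bubbles have size $1$ in a metric for which the equation is fully non-linear, so they are not instantons. They are smooth non-abelian relatives of the singular abelian solutions in \cite{SW,Ter}.

\section{Preliminaries}

We write $dd^c=\frac i{2\pi}\partial\bar\partial$, and $\cF(h)$ for $\frac i{2\pi}$ times the Chern curvature of $h$. Let $F$ be the trace-free part of $\cF(h)$ and put $\cc(h)=-\frac12\tr F^2$, which represents $c_2-\frac14c_1^2$. Both depend only on the conformal class of $h$. In a unitary frame $F=\sum_{l=1}^3F_l\tau_l$, with $\tau_l$ the Pauli matrices and $F_l$ real $(1,1)$-forms. Hence
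\[
F^2=-\cc(h)\id,\qquad \cc(h)=-\sum F_l^2 .
\]

\subsection{The equation on a surface}

The $Z_k$-critical equation is $\Im(\overline{Z_k(E)}\tilde Z_k(h))=0$, where
\[
\tilde Z_k(h)=\rho_2k^2\omega^2+\rho_1k\,\omega\wedge(\cF+\tilde U_2)+\rho_0\big(\tfrac12\cF^2+\cF\wedge\tilde U_2+\tilde U_4\big),\qquad Z_k(E)=\int_X\tr\tilde Z_k(h).
\]
Put $a_j=\Im(\overline{Z_k(E)}\rho_j)$. Since $\Im(\rho_1/\rho_2)>0$, the number $a_1/k^2$ has a positive limit. The number $a_0$ is a polynomial in $k$ of degree at most two, with eventual sign $\varsigma$.

If $\varsigma=0$, the equation is the weak Hermite--Einstein equation, which has no solution on an indecomposable strictly semistable bundle. As $M=0$, Theorem \ref{thm:main} holds in this case. We now assume $\varsigma=\pm1$ and complete the square, as in \cite{KS}, to obtain
\begin{equation}\label{eq:MA}
\big(\cF(h)+(\kappa\omega+u)\id\big)^2=\eta\,\id,\qquad\eta=b\,\omega^2+\upsilon .
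\end{equation}
Here $\kappa=ka_1/a_0$, so that $\varsigma\kappa\to\infty$. The forms $u=\tilde U_2$ and $\upsilon=\tilde U_2^2-2\tilde U_4$ are fixed, and the constant $b$ is determined by integrating the trace. Our proofs apply to any equation of this shape with $|\kappa|$ large.

Set $\alpha=\varsigma(\frac12\tr\cF+\kappa\omega+u)$. Then \eqref{eq:MA} becomes
\begin{equation}\label{eq:sys}
\alpha\wedge F=0,\qquad\alpha^2-\cc(h)=\eta .
\end{equation}
The form $\alpha$ lies in the class $\fa=\varsigma(\kappa[\omega]+U_2+\frac12c_1(E))$. By the $\partial\bar\partial$-lemma, any pair $(\alpha,h)$ solving \eqref{eq:sys} with $\alpha\in\fa$ gives a solution of \eqref{eq:MA} after a conformal change of $h$. The harmonic representative of $\fa$ is
\[
\alpha_0=R^2\omega+\theta,
\]
with $\theta$ a fixed primitive form and $R\to\infty$. Integrating \eqref{eq:sys} shows that $\eta-R^4\omega^2$ is bounded in every $C^j$ norm of $(X,\omega)$.

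Given a saturated line subsheaf $L\subset E$ with quotient $L'\otimes I_\Gamma$, put $D=c_1(L)-\frac12c_1(E)$. Then $\int\cc(h)=N-D^2$. For the extension \eqref{eq:ext} we have $D\cdot[\omega]=0$, and so
\[
M=-2\,\fa\cdot D\qquad\text{for all }k.
\]

\begin{lemma}\label{lem:stab}
An indecomposable extension \eqref{eq:ext} is asymptotically $Z$-stable with respect to saturated subsheaves if and only if $M>\varsigma N$.
\end{lemma}
\begin{proof}
For any saturated line subsheaf $L$,
\[
\Im\big(\overline{Z_k(E)}Z_k(L)\big)=\frac{a_0}2\Big((\varsigma\fa+D)^2-\int\eta\Big)=\frac{|a_0|}2\,(2\fa\cdot D+\varsigma N).
\]
This is negative for $k\gg0$ if $L$ has smaller slope than $E$. The subsheaf in \eqref{eq:ext} is the only saturated one with the same slope as $E$, since another would split the sequence. When $\varsigma=0$ the left side vanishes for this subsheaf, so the statement holds then as well.
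\end{proof}

When $\varsigma=1$, saturating a subsheaf increases its phase, so this agrees with the definition in \cite{Mc}, which uses all subsheaves. When $\varsigma=-1$, the subsheaf $E\otimes I_x$ destabilises every bundle. One must then restrict to saturated subsheaves, as in \cite{KS,DNST}.

\subsection{Subsolutions}

Suppose $\alpha>0$ and $\alpha\wedge F=0$, so that each $F_l$ has eigenvalues $\pm\lambda_l$ with respect to $\alpha$. Normalise the norm on $(1,0)$-forms by $\frac i{2\pi}\xi\wedge\bar\xi\wedge\alpha=\frac12|\xi|^2\alpha^2$. Then
\begin{equation}\label{eq:CS}
\cc(h)=\Big(\sum\lambda_l^2\Big)\alpha^2,\qquad\Big|\tfrac i{2\pi}\xi\wedge\bar\xi'\wedge F_l\Big|\le\tfrac12\lambda_l|\xi||\xi'|\,\alpha^2 .
\end{equation}
For an endomorphism-valued $(1,0)$-form $\xi=\xi_0\id+\sum\xi_l\tau_l$, it follows that
\begin{align}
\tfrac i{2\pi}\tr\big((\alpha\pm F)\wedge(\xi\wedge\xi^*-\xi^*\wedge\xi)\big)
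&=\tfrac{4i}{2\pi}\Big(\alpha\wedge\sum_{l=0}^3\xi_l\wedge\bar\xi_l\pm\sum_{l=1}^3F_l\wedge(\xi_0\wedge\bar\xi_l+\xi_l\wedge\bar\xi_0)\Big)\notag\\
&\ge2\Big(1-\sqrt{\cc(h)/\alpha^2}\Big)\sum_{l=0}^3|\xi_l|^2\,\alpha^2 .\label{eq:sub}
\end{align}
Positivity of the left side, with the sign $\varsigma$, is the subsolution condition of \cite{DMS,Mc}. It was studied under a prior positivity assumption in \cite{Pin,BP}. In our setting no such assumption is needed.

\begin{lemma}\label{lem:pos}
Suppose $\eta>0$, $\fa^2>0$ and $\fa\cdot[\omega]>0$, as holds for $k\gg0$. For any solution of \eqref{eq:sys}, the form $\alpha$ is K\"ahler and $0\le\cc(h)<\alpha^2$. Hence the solution is a subsolution and $E$ is slope polystable with respect to $\fa$.
\end{lemma}
\begin{proof}
On the open set $\{\alpha>0\}$ the $F_l$ are primitive, so $\cc(h)\ge0$ and $\alpha^2\ge\eta$. This inequality persists on the closure, so the set is closed. The same applies to $\{\alpha<0\}$. One of the two sets is non-empty because $\fa^2>0$, and is then all of $X$. It is the first because $\fa\cdot[\omega]>0$. The remaining claims follow from \eqref{eq:sub} and the fact that $h$ is conformal to a Hermite--Einstein metric for $\alpha$.
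\end{proof}

\subsection{Subsheaves and radial metrics}

On $X\setminus\Gamma$ a metric $h$ splits $E$ smoothly as $L\oplus L'$, with second fundamental form $\psi\in\Omega^{0,1}(\operatorname{Hom}(L',L))$. Let $J=\operatorname{diag}(1,-1)$ in this splitting, and let $\cF_L,\cF_{L'}$ be the curvatures of the induced metrics. Then
\begin{equation}\label{eq:block}
F=\begin{pmatrix}f&\beta\\\beta^*&-f\end{pmatrix},\qquad f=\tfrac12(\cF_L-\cF_{L'})+\gamma,\qquad\gamma=\tfrac i{2\pi}\psi^*\wedge\psi\ge0,\qquad\beta=\tfrac i{2\pi}\partial\psi .
\end{equation}
For any closed real $(1,1)$-form $\alpha$ we have the Chern--Weil formula
\begin{equation}\label{eq:CW}
\int f\wedge\alpha=D\cdot[\alpha]+\int\gamma\wedge\alpha .
\end{equation}

Now take the trivial rank two bundle over $\CC^2$, with the subsheaf generated by the position vector $\zeta$. Put $r=|\zeta|^2$, and let a prime denote $r\frac d{dr}$. Define
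\[
\sigma=dd^c\log r,\qquad\nu=\tfrac i{2\pi}\partial\log r\wedge\bar\partial\log r,\qquad\omega_e=dd^cr=r(\nu+\sigma).
\]
Then $\sigma^2=\nu^2=0$ away from the origin, and $\nu\wedge\sigma$ pushes forward to $dr/r$. Let $\Pi$ be the Euclidean projection onto $\zeta$, and consider
\[
H=e^{-p(r)}\Pi+e^{-q(r)}(\id-\Pi),\qquad A=\tfrac{p'+q'}2,\quad\delta=\tfrac{p'-q'}2,\quad w=e^{q-p},\quad j=1-\delta-w .
\]
The splitting and $\psi$ do not depend on $p,q$. For $p=q=0$ we have $\gamma=\sigma$ and $\beta=0$. So in general $\beta=-\frac i{\pi}\delta\,\partial\log r\wedge\psi$, and \eqref{eq:block} gives
\begin{equation}\label{eq:radial}
\tfrac12\tr\cF(H)=A'\nu+A\sigma,\qquad\gamma=w\sigma,\qquad f=\delta'\nu-j\sigma,\qquad\beta\wedge\beta^*=-4w\delta^2\,\nu\wedge\sigma ,
\end{equation}
together with $\beta\wedge\nu=\beta\wedge\sigma=0$.

The Fubini--Study metric on $T\PP^2$ is conformal to the metric with $p=\log(1+r)$ and $q=0$. With $v=r/(1+r)$ it has $w=1-v$ and $\delta=j=v/2$. Writing $\omega_\FS=v'\nu+v\sigma$, we find
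\begin{equation}\label{eq:FS}
F\wedge\omega_\FS=0,\qquad\cc=\tfrac34\omega_\FS^2,\qquad\pm f\le\tfrac12\omega_\FS,\qquad\int_{\CC^2}(1-v)\,\omega_\FS^2=\tfrac13 .
\end{equation}

\section{Existence implies stability}

In this section $E$ is indecomposable, $\eta$ is any volume form, and $(\alpha,h)$ solves \eqref{eq:sys} with $\alpha$ K\"ahler. Thus $E$ is $\fa$-stable and
\[
\vartheta:=\max_X\cc(h)/\alpha^2<1.
\]
We regard metrics as conformal classes, normalised to have fixed determinant.

\subsection{Convexity}

For a K\"ahler potential $\phi$ write $\alpha_\phi=\alpha+dd^c\phi$. Let $\cI$ be the Monge--Amp\`ere energy, defined by $\cI(0)=0$ and $\dot\cI=\int\dot\phi\,\alpha_\phi^2$. Let $\mathcal M$ be the Donaldson functional of $\alpha$, defined by $\mathcal M(h)=0$ and $\dot{\mathcal M}=\int\tr(VF)\wedge\alpha$, where $V=\tilde h^{-1}\partial_t\tilde h$ along a path of metrics $\tilde h$. Put
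\[
\cD(\phi,\tilde h)=\mathcal M(\tilde h)+\int\phi\,\cc(\tilde h).
\]
Since $\dot F=\frac i{2\pi}\bar\partial\partial V$, we have $\dot\cc=dd^c\tr(VF)$, and therefore
\begin{equation}\label{eq:dD}
\dot\cD=\int\dot\phi\,\cc(\tilde h)+\int\tr(VF)\wedge\alpha_\phi .
\end{equation}
So $\cD(\phi,\cdot)$ is a Donaldson functional for $\alpha_\phi$. By \cite{Don,UY} there is a unique $h_\phi$ with $F(h_\phi)\wedge\alpha_\phi=0$, and it minimises $\cD(\phi,\cdot)$. As $E$ is simple, the implicit function theorem shows that $h_\phi$ depends smoothly on $\phi$.

\begin{proposition}\label{prop:convex}
For every K\"ahler potential $\phi\le0$ and every metric $\tilde h$ we have $\cD(\phi,\tilde h)\ge\vartheta\,\cI(\phi)$. Moreover $(\alpha,h)$ is the only solution of \eqref{eq:sys} with $\alpha$ a K\"ahler form in $\fa$.
\end{proposition}
\begin{proof}
Let $\phi_t$ be a smooth path of K\"ahler potentials, and write $\alpha_t=\alpha_{\phi_t}$, $h_t=h_{\phi_t}$ and $\cD(t)=\cD(\phi_t,h_t)$. By \eqref{eq:dD}, $\dot\cD=\int\dot\phi\,\cc(h_t)$. Hence
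\[
\ddot\cD=\int\ddot\phi\,\cc(h_t)-S,\qquad S:=-\int\tr(VF)\wedge dd^c\dot\phi .
\]
Differentiating $F\wedge\alpha_t=0$ gives
\[
S=\int\tr(V\dot F)\wedge\alpha_t=\int\sum_l|(\partial V)_l|^2\alpha_t^2 .
\]
On the other hand, integration by parts and \eqref{eq:CS} give
\[
S\le\int\sum_l\lambda_l|(\partial V)_l||\partial\dot\phi|\,\alpha_t^2\le S^{1/2}\Big(\int|\partial\dot\phi|^2\cc(h_t)\Big)^{1/2}.
\]
All norms here are taken with respect to $\alpha_t$. We conclude that
\begin{equation}\label{eq:hess}
\ddot\cD\ge\int\big(\ddot\phi-|\partial\dot\phi|^2\big)\,\cc(h_t),\qquad\text{where }\cc(h_t)\ge0 .
\end{equation}

By a theorem of Chen \cite{Chen}, for each $\epsilon>0$ there is a smooth path of K\"ahler potentials with $\phi_0=0$, $\phi_1=\phi$ and
\[
(\ddot\phi-|\partial\dot\phi|^2)\,\alpha_t^2=\epsilon\,\alpha^2 .
\]
Along it $\ddot\cD\ge0$, $\ddot\cI=\epsilon\fa^2$ and $\ddot\phi\ge0$. If $\phi\le0$, then $\dot\phi_0\le\phi\le0$, and so
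\[
\cD(\phi,\tilde h)\ge\cD(1)\ge\int\dot\phi_0\,\cc(h)\ge\vartheta\int\dot\phi_0\,\alpha^2=\vartheta\big(\cI(\phi)-\tfrac12\epsilon\fa^2\big).
\]
Letting $\epsilon\to0$ proves the inequality.

Suppose $(\alpha_\phi,h_\phi)$ is a second solution. The function $\cD(t)-\cI(\phi_t)+\int\phi_t\eta$ has vanishing derivative at $t=0$ and $t=1$. Its second derivative is at least $\int|\partial\dot\phi|^2\eta-\epsilon\fa^2$. Therefore $\int_0^1\!\int|\partial\dot\phi|^2\eta\,dt\le\epsilon\fa^2$. Since $\int(\tr_\alpha\alpha_t)\,\eta\le2\fa^2$, the Cauchy--Schwarz inequality gives $\int|\partial\phi|_\alpha\,\eta\le C\sqrt\epsilon$. So $\phi$ is constant and $h_\phi=h$.
\end{proof}

\subsection{A degeneration}

We test this inequality on a deformation to the normal cone of $\Gamma$. Along it a copy of $T\PP^2$ bubbles off, pulled back by the local equations of $\Gamma$.

The inclusion of $L$ is a section $s$ of $E\otimes L^{-1}$ with zero scheme $\Gamma$. Near each point of $\Gamma$ choose a holomorphic frame, in which $s$ becomes a finite map $\Phi$ to $\CC^2$. The local degrees of $\Phi$ add up to $N$. Fix a metric $h_*$ on $E\otimes L^{-1}$ making these frames unitary near $\Gamma$, and use it to define $|s|$ and $J$. The curvature of $h_*$ is bounded, so there is a constant $C_0$ with
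\[
dd^c\log(|s|^2+e^{-T})\ge-C_0\omega\qquad\text{for all }T.
\]

\begin{proposition}\label{prop:ineq}
If $a>0$ and $\fa$ contains a form $\alpha_0>aC_0\omega$, then
\begin{equation}\label{eq:ineq}
-2\,\fa\cdot D\ge\Big(\frac32a-\frac23\vartheta a^3\Big)N .
\end{equation}
\end{proposition}
\begin{proof}
Write $\alpha_0=\alpha+dd^c\phi_*$ and set
\[
\phi_T=\phi_*+a\log(|s|^2+e^{-T}),\qquad h_T=h_*e^{-g_TJ},\qquad g_T=\tfrac12\log(1+e^T|s|^2).
\]
The forms $\alpha_T=\alpha_{\phi_T}$ are K\"ahler. After subtracting a constant from $\phi_*$, we have $\phi_T\le0$ for all $T\ge0$.

Near $\Gamma$, the metric $h_T$ is conformal to the pullback of the Fubini--Study metric under $\Phi_T=e^{T/2}\Phi$. In particular it is smooth. Also $\alpha_T=\alpha_0+a\Phi_T^*\omega_\FS$ there.

Put $v_T=e^T|s|^2/(1+e^T|s|^2)$. Then $\dot\phi_T=-a(1-v_T)$ and $V=-\frac12v_TJ$, so \eqref{eq:dD} gives
\[
\dot\cI=-a\int(1-v_T)\alpha_T^2,\qquad\dot\cD=-a\int(1-v_T)\cc(h_T)-\int v_Tf_T\wedge\alpha_T .
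\]

We compute the limits as $T\to\infty$. Let $\Sigma=dd^c\log|s|^2$ on $X\setminus\Gamma$, and let $\theta_*=-\frac12\tr\cF(h_*)$, which represents $D$. By \eqref{eq:block},
\[
f_T=\theta_*-\Sigma+dd^cg_T+(1-v_T)\gamma_* .
\]
On compact subsets of $X\setminus\Gamma$ the curvature of $h_T$ is bounded, and uniformly
\[
v_T\to1,\qquad f_T\to\theta_*-\tfrac12\Sigma,\qquad\alpha_T\to\alpha_0+a\Sigma .
\]

Let $\Omega$ be a small neighbourhood $\{|\Phi|<\epsilon\}$ of $\Gamma$. By Stokes' theorem, $\int_\Omega\Phi_T^*\omega_\FS\wedge\alpha_0$ tends to $\int_\Omega\Sigma\wedge\alpha_0$. This is small with $\epsilon$, because a closed positive $(1,1)$-current on a surface has no mass at points. By \eqref{eq:FS} and a change of variables, it follows that
\[
\int(1-v_T)\alpha_T^2\to\frac{a^2N}3,\qquad\int(1-v_T)\cc(h_T)\to\frac N4 .
\]
Again by \eqref{eq:FS}, on $\Omega$ we have $|f_T\wedge\alpha_T|=|f_T\wedge\alpha_0|\le\frac12\Phi_T^*\omega_\FS\wedge\alpha_0$. Therefore
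\[
\int v_Tf_T\wedge\alpha_T\to\lim_{\epsilon\to0}\int_{X\setminus\Omega}(\theta_*-\tfrac12\Sigma)\wedge(\alpha_0+a\Sigma)=\fa\cdot D+\frac{aN}2 .
\]
Here we used that $\int_{X\setminus\Omega}\Sigma^2=-N$ by Stokes' theorem, and that the current $\Sigma$ is exact. Altogether
\[
\dot\cI\to-\tfrac13a^3N,\qquad\dot\cD\to-\fa\cdot D-\tfrac34aN .
\]
Now divide $\cD(\phi_T,h_T)\ge\vartheta\cI(\phi_T)$ by $T$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Suppose a solution exists for some large $k$. By Lemma \ref{lem:pos} the results of this section apply to it. If $N=0$, then $\fa$-stability gives $M>0$. If $N>0$, we take $a=\sqrt3/2$ in \eqref{eq:ineq}, which is permitted once $R$ is large. This gives
\[
M\ge\tfrac{\sqrt3}4(3-\vartheta)N>\tfrac{\sqrt3}2N .\qedhere
\]
\end{proof}

\begin{remark}
If $N>0$, taking $a=M$ instead gives $\vartheta\ge3/(4M^2)$. Since $\alpha^2\ge\eta$, the curvature of any solution is somewhere at least a fixed multiple of $|\kappa|$.
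\end{remark}

\section{Stability implies existence}

We now prove Theorem \ref{thm:main}(ii). The subsolution property and uniqueness follow from Lemma \ref{lem:pos} and Proposition \ref{prop:convex}. If $N=0$, then $M>0$ forces $L\not\cong L'$, so $E$ is simple and existence is Theorem \ref{thm:DMS}. We therefore assume
\[
\Gamma=\{o_1,\dots,o_N\},\qquad N\ge1,\qquad M>\tfrac{\sqrt3}2N .
\]
The strategy is to solve the equation on $\CC^2$, choose the size of the bubble at each $o_n$, glue, and then perturb. The numerical hypothesis enters in the choice of sizes.

\subsection{Step 1: The model solutions}

\begin{proposition}\label{prop:model}
For each $\mu>0$ there is a smooth radial metric $H_\mu$ with $\cF(H_\mu)^2=\omega_e^2\,\id$ and the following properties.
\begin{enumerate}
\item The form $\alpha=\frac12\tr\cF(H_\mu)$ is K\"ahler and uniformly equivalent to $\omega_e$. Every parallel endomorphism over the unit ball is scalar.
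\item There is $\ell(\mu)>0$ such that $p=r+\log r+P$ and $q=r-\log r+\log\ell(\mu)+Q$, where $P,Q$ are analytic in $1/r$ near infinity and vanish at infinity.
\item The functions $\ell(\mu)$ and $m(\mu):=\int_{\CC^2}\gamma\wedge\alpha$ are continuous. Both tend to $\infty$ as $\mu\to0$. As $\mu\to\infty$, we have $\ell\to0$ and $m\to\sqrt3/4$.
\end{enumerate}
\end{proposition}
\begin{proof}
We allow a parameter $\epsilon\ge0$. By \eqref{eq:radial}, the equation $\cF(H)^2=\epsilon\,\omega_e^2\,\id$ is the system
\begin{equation}\label{eq:ODE}
w'=-2\delta w,\qquad A\delta'=jA',\qquad AA'-j\delta'-2w\delta^2=\epsilon r^2 .
\end{equation}
It is a regular system where $A>|j|$, with $A'=A(\epsilon r^2+2w\delta^2)/(A^2-j^2)$. Given the first equation and the initial values $A=\delta=j=0$ at $r=0$, the third is equivalent to
\begin{equation}\label{eq:int}
A^2=\epsilon r^2+\delta^2+2\delta j .
\end{equation}

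\emph{Local existence.} Put $\delta=rx$, $1-w=ry$ and $A=r\sqrt B$. Then \eqref{eq:int} reads $B=\epsilon+2xy-x^2$, and the other two equations become
\[
y'=2x-y-2rxy,\qquad\big(B-(y-x)^2\big)x'=B(y-2x)+x(y-x)y' .
\]
Let $\epsilon,\mu\ge0$ be not both zero. At $r=0$ and $(x,y)=(\mu,2\mu)$ the right sides vanish, and $B-(y-x)^2=\epsilon+2\mu^2>0$. The linearisation in $(x,y)$ is $x'=y-2x$, $y'=2x-y$, with eigenvalues $0$ and $-3$.

Neither eigenvalue is a positive integer. So the Briot--Bouquet theorem (the implicit function theorem applied to convergent power series) gives a unique analytic solution with these initial values, depending continuously on $(\epsilon,\mu)$. The metric $H=e^{-q}(\id-y\,\zeta\zeta^*)$ is then smooth at the origin. Two of the solutions are explicit:
\[
(\epsilon,\mu)=(1,0):\ A=r,\ \delta=0,\ w=1;\qquad(\epsilon,\mu)=(0,\tfrac12):\ A=\tfrac{\sqrt3}2v,\ \delta=\tfrac v2,\ w=1-v .
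\]
Both satisfy $A>|j|$ for all $r>0$.

\emph{Global existence.} Take $\epsilon=1$ and $\mu>0$. For small $r$ we have $\delta>0$ and $0<j<A$. While these inequalities hold, $A$ and $\delta$ increase, $w$ decreases and stays positive, and
\[
(Aj)'=2A\delta w>0,\qquad(A-j)'=\frac{r^2+2w\delta^2}{A-j}-2\delta w .
\]
Also $\delta+j=1-w<1$, so \eqref{eq:int} gives $r^2<A^2<r^2+1$. The first identity keeps $j$ positive. The second shows that $A-j$ increases whenever it is less than $r^2/2$. Hence the solution exists and satisfies these inequalities for all $r>0$.

\emph{Asymptotics.} Let $G=A(1-\delta)$. Then $G'=wA'$, so $G$ increases from $0$ to $m$. Since $\delta$ is positive and increasing, $w\to0$. Hence $1-\delta=G/A\to0$.

Choose $r_1\ge1$ with $\delta(r_1)\ge\frac23$. For $r\ge r_1$ we have $w\le w(r_1)(r_1/r)^{4/3}$ and $r\le A\le\sqrt2r$. Integrating $dG=w\,dA$ and $(\log r^2w)'=2G/A$, we find that $m$ and $\ell:=\lim r^2w$ are finite, with
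\begin{equation}\label{eq:tail}
G(r_1)\le m\le G(r_1)+5r_1w(r_1),\qquad r_1^2w(r_1)\le\ell\le r_1^2w(r_1)\,e^{2m/r_1}.
\end{equation}
The two lower bounds hold for every $r_1>0$.

By \eqref{eq:int} and $\delta=1-G/A$, near infinity $A/r$ and $\delta$ are analytic functions of $(1/r,G,r^2w)$. In the variable $1/r$, the pair $(G,r^2w)$ then solves an analytic system which is regular at $0$, so it is analytic there. Thus $A-r$ and $1-\delta$ are analytic in $1/r$ and vanish at infinity. Integrating $p'=A+\delta$ and $q'=A-\delta$ gives (ii), after adding a common constant to $p$ and $q$.

The positive functions $A/r$ and $A'/r$ have positive limits at $0$ and $\infty$, which gives the first part of (i). For the second part, note that $f$ and $\beta$ are linearly independent away from the origin. An endomorphism commuting with $F$ therefore commutes with $J$ and with a non-zero off-diagonal matrix, so it is scalar.

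\emph{Dependence on $\mu$.} Continuity of $m$ and $\ell$ follows from \eqref{eq:tail} with $r_1$ large, together with continuous dependence on compact intervals. As $\mu\to0$ the solution converges locally uniformly to the first explicit one. The lower bounds in \eqref{eq:tail} then show that $m,\ell\to\infty$.

In the variable $2\mu r$ our solution has parameters $(1/4\mu^2,1/2)$. So as $\mu\to\infty$ it converges locally uniformly in this variable to the second explicit solution. For that solution $w\to0$ and $G=\frac{\sqrt3}2v(1-\frac v2)\to\frac{\sqrt3}4$ at infinity. Returning to the variable $r$, there are points $r_0(\mu)<2$ with $w(r_0)\to0$ and $G(r_0)\to\sqrt3/4$.

Since $w$ decreases and $2<A(2)<3$, it follows that $w(2)\to0$ and $G(2)\to\sqrt3/4$. Thus $\delta(2)>\frac23$ for large $\mu$, and \eqref{eq:tail} with $r_1=2$ completes the proof.
\end{proof}

\subsection{Step 2: The sizes of the bubbles}

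Fix metrics $h_L,h_{L'}$ with harmonic curvature forms. Then $\theta_D=\frac12(\cF(h_L)-\cF(h_{L'}))$ is primitive. It is non-zero because $M\ne0$.

Near $o_n$ choose coordinates $z$ with $\omega=dd^c|z|^2+O(|z|)$, and a holomorphic frame $e$ of $L$ with $|e(o_n)|=1$. Because $\Gamma$ is reduced, there are holomorphic frames $(\varepsilon_1,\varepsilon_2)$ of $E$ and $e'$ of $L'$ in which the maps in \eqref{eq:ext} are
\[
e\mapsto z,\qquad X\mapsto\det(z,X)\,e'\quad(X\in\CC^2).
\]
Put $\varpi_n=|e'(o_n)|^2$.

\begin{lemma}\label{lem:sizes}
There are $t,\mu_1,\dots,\mu_N>0$ such that $\varpi_n\ell(\mu_n)=1/t$ for all $n$, and $2\sum m(\mu_n)=M$.
\end{lemma}
\begin{proof}
Consider the first $N$ equations for fixed $t$, and apply Proposition \ref{prop:model}(iii). If $t$ is large, every solution has all $\mu_n$ large. Then $2\sum m(\mu_n)$ is close to $\frac{\sqrt3}2N$, and so is less than $M$. If $t$ is small, every solution has all $\mu_n$ small, and the sum exceeds $M$.

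For $t$ between two such values, all solutions lie in the interior of a fixed box. The function $\varpi_n\ell(\mu_n)-1/t$ has opposite signs on the $n$th pair of faces, so the degree is $\pm1$. By the Leray--Schauder continuation principle, a connected set of solutions joins the two values of $t$. The intermediate value theorem finishes the proof.
\end{proof}

We write $H_n,P_n,Q_n$ for the model data with parameter $\mu_n$.

\subsection{Step 3: Approximate solutions}

From now on, norms and volumes are taken with respect to $\omega_R=R^2\omega$. We identify top forms with functions by dividing by $\omega_R^2$. Constants are independent of $R$. Put $\dd=1+R\operatorname{dist}_\omega(\cdot,\Gamma)$, so that $\dd\le CR$, and let $\zeta=Rz$ near each $o_n$.

Choose $\epsilon_0$ so that the frames above are defined on disjoint balls $|z|<3\epsilon_0$. Fix a metric on $E$ making $(\varepsilon_1,\varepsilon_2)$ unitary on these balls, and use it to split $E=L\oplus L'$ over $X\setminus\Gamma$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In this splitting define
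\[
h_R=e^{-P_R}h_L\oplus tR^4e^{-Q_R}h_{L'},
\]
where $P_R,Q_R$ vanish outside the balls, and near $o_n$
\begin{align*}
P_R&=\chi(|z|/\epsilon_0)P_n(\zeta)+\chi(|\zeta|)\log|e|^2,\\
Q_R&=\chi(|z|/\epsilon_0)Q_n(\zeta)+\chi(|\zeta|)\log(|e'|^2/\varpi_n).
\end{align*}

In the frame $(\varepsilon_1/R,\varepsilon_2/R)$ the maps in \eqref{eq:ext} are $e\mapsto\zeta$ and $X\mapsto R^{-2}\det(\zeta,X)e'$. For the metric $e^rH_n$, the vector $\zeta$ has squared norm $e^{-P_n}$, and a vector $X\perp\zeta$ has squared norm $\ell(\mu_n)^{-1}e^{-Q_n}|\det(\zeta,X)|^2$. Since $t\varpi_n=1/\ell(\mu_n)$, on $|z|\le\epsilon_0$ we obtain
\begin{equation}\label{eq:compare}
h_R=e^rH_n\operatorname{diag}(e^{k_1},e^{k_2}).
\end{equation}
Here $k_1,k_2$ vanish on $|\zeta|\le1$, and their $i$th derivatives are $O(R^{-1}\dd^{1-i})$ for all $i\ge0$. In particular $h_R$ extends smoothly over $\Gamma$.

Set
\[
\Theta=\cF(h_R)+\big(\alpha_0-\tfrac12\cF(h_L)-\tfrac12\cF(h_{L'})\big)\id,\qquad\mathcal E=\Theta^2-\eta\,\id .
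\]
The form $\alpha_R=\frac12\tr\Theta$ lies in $\fa$, and $\int\tr\mathcal E=0$. To solve \eqref{eq:sys} it suffices to deform $h_R$ so that $\mathcal E$ vanishes.

\begin{lemma}\label{lem:error}
As $R\to\infty$, the quantities $\|\mathcal E\|_{C^1}$, $\|\mathcal E\|_{L^{4/3}}$ and $\int\tr(J\mathcal E)$ tend to zero. For $R$ large, all covariant derivatives of $\Theta$ are uniformly bounded. Moreover there is $c>0$ such that
\begin{equation}\label{eq:unif}
\tfrac i{2\pi}\tr\big(\Theta\wedge(\xi\wedge\xi^*-\xi^*\wedge\xi)\big)\ge c|\xi|^2
\end{equation}
for all endomorphism-valued $(1,0)$-forms $\xi$.
\end{lemma}
\begin{proof}
On $|\zeta|\le2$, formula \eqref{eq:compare} gives $\Theta=\cF(H_n)+O(R^{-1})$, so $\mathcal E=O(R^{-1})$. Outside these balls $\Theta=\Theta_\infty+\Psi$, where
\[
\Theta_\infty=\operatorname{diag}(\alpha_0+\theta_D,\alpha_0-\theta_D),\qquad\Psi=\begin{pmatrix}dd^cP_R+\gamma&\beta\\\beta^*&dd^cQ_R-\gamma\end{pmatrix}.
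\]
Since $\theta$ and $\theta_D$ are primitive, $\Theta_\infty^2-\eta\,\id=O(R^{-4})$.

In this region $P_R,Q_R=O(\dd^{-2})$ and $\psi=O(\dd^{-3})$, and each derivative gains a factor $\dd^{-1}$. For $|z|\le\epsilon_0$ this follows from Proposition \ref{prop:model}(ii). Further out, $\psi$ is a fixed smooth form, whose norm acquires a factor $R^{-2}$ from $h_R$ and a factor $R^{-1}$ from $\omega_R$. Thus $\Psi=O(\dd^{-4})$. In particular $\mathcal E=O(R^{-4})$ outside the balls $|z|\le\epsilon_0$.

Within these balls we compare with the model. Write $\cF(H_n)=\omega_e\id+\Psi_n$, so that $2\omega_e\wedge\Psi_n+\Psi_n^2=0$. By \eqref{eq:block} and \eqref{eq:compare}, in unitary frames adapted to the splitting,
\[
\Psi=\Psi_n+O(R^{-1}\dd^{-3}),\qquad\Theta_\infty=\omega_e\id+O(R^{-1}\dd).
\]
Hence $\Theta^2-\Theta_\infty^2=O(R^{-1}\dd^{-3})$.

Altogether $\mathcal E=O(R^{-1}\dd^{-3})$ on $X$, and the same argument bounds its derivatives and those of $\Theta$. It follows that $\|\mathcal E\|_{L^{4/3}}\le CR^{-1}(\log R)^{3/4}$.

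By \eqref{eq:CW},
\[
\int\tr(J\mathcal E)=4\int f\wedge\alpha_R=4\int\gamma\wedge\alpha_R-2M .
\]
On $|\zeta|\le1$ the form $\gamma$ is that of the model, and elsewhere $\gamma=O(\dd^{-6})$. By dominated convergence the right side tends to $4\sum m(\mu_n)-2M$, which is zero by Lemma \ref{lem:sizes}.

Finally, $\Theta=\omega_R\id+O(\dd^{-4}+R^{-2})$ away from the balls $|\zeta|\le2$. So \eqref{eq:unif} holds on $\dd\ge K$ for a large fixed $K$. On $\dd\le K$ the form $\Theta$ converges to $\cF(H_n)$, where \eqref{eq:sub} and Proposition \ref{prop:model}(i) apply.
\end{proof}

\subsection{Step 4: The linearisation}

All endomorphisms below are $h_R$-Hermitian, and $\nabla$ is the Chern connection of $h_R$. The next lemma shows that $J$ is the only direction not controlled by the Sobolev inequality.

\begin{lemma}\label{lem:sob}
If $\int\tr W=0$, then $W=c_WJ+W'$ for a constant $c_W$, with $|c_W|+\|W'\|_{L^4}\le C\|\nabla W\|_{L^2}$.
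\end{lemma}
\begin{proof}
Assume $\|\nabla W\|_{L^2}=1$. In real dimension four, the Sobolev--Poincar\'e inequality for a fixed unitary connection is scale invariant. That is, with a constant independent of $R$, the $L^4$ distance from a section to the space of parallel sections is bounded by the $L^2$ norm of its derivative. Applying this to $\tr W$, we may assume $W$ is trace-free. Applying it to $|W|$ and using Kato's inequality gives a constant $\bar w\ge0$ with $\||W|-\bar w\|_{L^4}\le C$.

On the ball $|\zeta|\le1$ about $o_1$, the connection on endomorphisms is that of the fixed metric $H_1$. It has no non-zero parallel trace-free section. By Rellich's theorem, the $L^2$ norm of $W$ on this ball is at most $C$. Hence $\bar w\le C$.

Let $W_1$ be $W$ multiplied by $1-\chi(|\zeta|)$ near each $o_n$. Then $\|W-W_1\|_{L^4}+\|\nabla W_1\|_{L^2}\le C$. On the support of $W_1$, identify $(E,h_R)$ isometrically with $(L\oplus L',h_L\oplus h_{L'})$ by rescaling the summands. The Chern connection $\nabla_\infty$ of the latter differs from $\nabla$ by $O(\dd^{-3})$. As $\dd^{-3}$ is bounded in both $L^2$ and $L^4$, we get $\|\nabla_\infty W_1\|_{L^2}\le C$.

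Since $\theta_D\ne0$, the $\nabla_\infty$-parallel trace-free endomorphisms are the multiples of $J$. So $\|W_1-c_WJ\|_{L^4}\le C$ for some $c_W$. Finally $|c_W|\le C$, because $W_1$ vanishes on $|\zeta|\le1$.
\end{proof}

Let $\cX$ and $\cY$ be the spaces of endomorphisms of class $C^{2,1/2}$ and $C^{0,1/2}$ respectively whose trace has integral zero. We give them the norms
\[
\|V\|_\cX=\|V\|_{C^{2,1/2}}+\|\nabla V\|_{L^2},\qquad\|Y\|_\cY=\|Y\|_{C^{0,1/2}}+\sup_{\|\nabla W\|_{L^2}\le1}\Big|\int\tr(WY)\Big|,
\]
where H\"older norms are taken on unit balls. Lemmas \ref{lem:error} and \ref{lem:sob}, with H\"older's inequality, show that
\begin{equation}\label{eq:small}
\|\mathcal E\|_\cY\to0 .
\end{equation}

Write $\{S,S'\}=S\wedge S'+S'\wedge S$, and let $(\cdot)_{\mathrm H}$ denote the $h_R$-Hermitian part. Define
\[
\cP V=\big(\tfrac i{2\pi}\{\Theta,\bar\partial\partial V\}\big)_{\mathrm H}.
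\]

\begin{proposition}\label{prop:inverse}
For $R$ large, $\cP\colon\cX\to\cY$ is invertible and $\|\cP^{-1}\|\le C$.
\end{proposition}
\begin{proof}
The Bianchi identity $\bar\partial\Theta=0$ and integration by parts give
\[
\int\tr(W\cP V)=\operatorname{Re}\int\tfrac i{2\pi}\tr\big(\Theta\wedge(\partial V\wedge\bar\partial W-\bar\partial W\wedge\partial V)\big).
\]
So $\cP$ is formally self-adjoint. By \eqref{eq:unif} it is uniformly strongly elliptic, and $\int\tr(V\cP V)\ge c'\|\nabla V\|_{L^2}^2$ for some $c'>0$. Hence $\|\nabla V\|_{L^2}\le C\|\cP V\|_\cY$.

By Lemma \ref{lem:sob}, the $L^2$ norm of $V\in\cX$ on any unit ball is at most $C\|\nabla V\|_{L^2}$. The interior Schauder estimates for elliptic systems now give $\|V\|_\cX\le C\|\cP V\|_\cY$. Thus the kernel of $\cP$ on all Hermitian endomorphisms is $\mathbb R\id$, and surjectivity follows from self-adjointness.
\end{proof}

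\subsection{Step 5: Perturbing to a solution}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Replacing $h_R$ by $h_Re^V$ changes $\Theta$ to
\[
\Theta_V=\Theta+\tfrac i{2\pi}\bar\partial\mathsf A_V,\qquad\mathsf A_V=e^{-V}\partial e^V=\int_0^1e^{-sV}(\partial V)e^{sV}ds .
\]
Define $\cN\colon\cX\to\cY$ by $\cN(V)=(\Theta_V^2-\eta\,\id)_{\mathrm H}$. The endomorphism $\Theta_V^2-\eta\,\id$ is Hermitian for $h_Re^V$, so it has real eigenvalues. If $\cN(V)=0$, it is also skew-Hermitian for $h_R$, and so vanishes. It therefore suffices to find a zero of $\cN$.

Write $\cN(V)=\mathcal E+\cP V+\mathcal Q(V)$. The remainder $\mathcal Q$ is a smooth function of the $2$-jet of $V$, vanishing to second order at $0$, with uniformly bounded coefficients. Since $\bar\partial\Theta_V=0$, it also has the divergence form
\[
\mathcal Q(V)=\big(\tfrac i{2\pi}\bar\partial\mathcal S(V)\big)_{\mathrm H},\qquad\mathcal S(V)=\{\Theta,\mathsf A_V-\partial V\}+\tfrac12\{\Theta_V-\Theta,\mathsf A_V\}.
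\]
Every term of $\mathcal S(V)$ contains a factor $\mathsf A_V$ or $\mathsf A_V-\partial V$, and these are linear in $\partial V$. So for $V_1,V_2$ in the unit ball of $\cX$ we have, pointwise,
\[
|\mathcal S(V_1)-\mathcal S(V_2)|\le C\big(\|V_1\|_{C^2}+\|V_2\|_{C^2}\big)|\nabla(V_1-V_2)|+C\|V_1-V_2\|_{C^2}\big(|\nabla V_1|+|\nabla V_2|\big).
\]
The first description of $\mathcal Q$ controls the H\"older part of the $\cY$-norm. The second controls the dual part, after integrating by parts. Together they give
\[
\|\mathcal Q(V_1)-\mathcal Q(V_2)\|_\cY\le C\big(\|V_1\|_\cX+\|V_2\|_\cX\big)\|V_1-V_2\|_\cX .
\]

By \eqref{eq:small} and Proposition \ref{prop:inverse}, for $R$ large the map $V\mapsto-\cP^{-1}(\mathcal E+\mathcal Q(V))$ is a contraction of a small ball in $\cX$. Its fixed point is a zero of $\cN$. The equation is elliptic there, so the solution is smooth. This solves \eqref{eq:sys}, and hence the $Z_k$-critical equation.
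\end{proof}

\section{Examples and remarks on the general case}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Let $\Gamma$ consist of ten distinct points of $\PP^1\times\PP^1$. Since $H^2(\cO(3,-3))=0$, the Serre construction gives a locally free extension
\[
0\to\cO(3,-3)\to E\to I_\Gamma\to0 .
\]
It is strictly slope semistable. It is indecomposable because its graded object is not locally free. For every twist $E(n,n)$ we have
\[
(c_1(L')-c_1(L))\cdot\tfrac12c_1(E(n,n))=9,\qquad\tfrac{\sqrt3}2\cdot10<9<10 .
\]
For the dHYM central charge $Z_k=-\int e^{-ik\omega}\operatorname{ch}$, the sign $\varsigma$ of $E(n,n)$ is the sign of $n$. Hence $M=9$ for $E(1,1)$ and $M=-9$ for $E(-1,-1)$. Theorem \ref{thm:main} and Lemma \ref{lem:stab} give the claims on existence and asymptotic stability in (i) and (ii). By Lemma \ref{lem:pos}, $E(1,1)$ is $\fa$-stable, so $E$ is simple.

The three terms of the sequence for $E(1,1)$ are slope semistable of positive slope. So the sequence is exact in the tilted heart of the standard Bridgeland stability condition with central charge $Z_k$. The subobject has charge $k^2+8+2ik$ and the quotient has charge $k^2+9+2ik$. Thus $E(1,1)$ is Bridgeland unstable.

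The almost Hermite--Einstein equation has the form \eqref{eq:MA} with $\kappa=k$ and $[u]=\frac12c_1(X)=[\omega]$. Again $M=9$, so solutions exist for $k\gg0$. On the other hand,
\[
\chi(\cO(k+3,k-3))=(k+1)^2-9>(k+1)^2-10=\chi(I_\Gamma(k,k)),
\]
so $E$ is Gieseker unstable.
\end{proof}

Pulling back to $(\PP^1\times\PP^1)\times Y$, for a compact K\"ahler manifold $Y$, multiplies both the dHYM operator and the central charges by a common factor. So there are asymptotically $Z$-unstable bundles with dHYM metrics for all $k\gg0$ in every dimension at least two.

\begin{example}\label{ex:P2}
The constant $\sqrt3/2$ can be seen without any gluing. By \eqref{eq:FS}, the Fubini--Study metric on $T\PP^2$ and the form $\alpha=a\,\omega_\FS$ solve \eqref{eq:sys} with $\eta=(a^2-\frac34)\omega_\FS^2$. This is a volume form exactly when $a>\sqrt3/2$, and the solution is then a subsolution.

The saturated subsheaf $\cO(1)\subset T\PP^2$ has $N=1$ and $-2\fa\cdot D=a$. For $\sqrt3/2<a<1$ it therefore violates the inequality $-2\fa\cdot D>N$ asserted in \cite{KS}. Since $\vartheta=3/(4a^2)$, the two sides of \eqref{eq:ineq} are equal for this solution and this value of $a$.
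\end{example}

We expect Theorem \ref{thm:main}(ii) to hold for every $\Gamma$, but have not proved this. When $\Gamma$ is non-reduced the bubbles are no longer radial, and a replacement for Proposition \ref{prop:model} would require a priori estimates for the full system. In higher rank the reduction to \eqref{eq:sys} is unavailable. There it remains open whether stability implies existence for singular $\Gr(E)$ when $\varsigma=1$.

\end{document}
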